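# Optimal Descriptions of Symmetric Convex Bodies

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study how well a symmetric convex body in $\mathbb R^n$ can be approximated by a set with a short description, such as a polytope, a projection of a polytope or of a spectrahedron, or a randomized sketch. We address three questions.

**1. The best kind of description.** Suppose that a class of sets of VC dimension $V$ approximates every symmetric convex body within a factor $\lambda$. We prove that polytopes with $O(nV\ln V)$ vertices achieve the same factor. Thus extended formulations and data structures save at most a polynomial amount of size in the worst case. Earlier bounds left room for a gap in the factor that grows with the dimension.

**2. The optimal size.** Up to factors polynomial in $n$ and logarithmic in the size, the optimal size equals the largest order of a matrix of rank at most $n$ with unit diagonal and off-diagonal entries smaller than $1/\lambda$ in absolute value. Hence the logarithmic gap in Barvinok's polytope approximation theorem and the gap in Alon's theorem on perturbed identity matrices are the same problem.

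**3. John's factor.** When $n$ is a power of $4$, no class of VC dimension below $n(n+2)/2$ improves John's factor $\sqrt n$. For these $n$, the optimal factor for polytopes with $N$ pairs of vertices is $(1+o(1))\sqrt n$ when $n\ll N\ll n^{3/2}$.

## 1. INTRODUCTION

Every symmetric convex body $K\subset\mathbb R^n$ is within a factor $\sqrt n$ of an ellipsoid [17]. A polytope with enough vertices gives a better factor. Other descriptions can be far more economical on particular bodies. For example, the cross-polytope has $2^n$ facets but is a projection of a simplex with $2n$ facets. Barvinok and Veomett [5] survey many such descriptions and their power on general bodies. We answer the following question.

> **In the worst case, can any kind of description achieve a better factor than a plain polytope of polynomially related size?**

The answer is no, for every dimension and every size.

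### 1.1 Structure

Section 1.2 defines the problem and summarizes the results, and Section 1.3 explains the method. Section 2 collects the tools, and Section 3 reviews earlier work. Section 4 states the theorems and then proves them. Section 5 lists what remains open.

### 1.2 Approximation of Symmetric Convex Bodies

**Problem Setup.** Fix $n\ge2$ and $\lambda>1$. A *body* is a compact convex set $K=-K\subset\mathbb R^n$ with nonempty interior. A class $\mathcal C$ of subsets of $\mathbb R^n$ is *$\lambda$-universal* if every body $K$ admits an $L\in\mathcal C$ with
$$K\subseteq L\subseteq\lambda K .$$
The sets in $\mathcal C$ need not be convex. We compare three quantities.

- $V(n,\lambda)$ is the least VC dimension of a $\lambda$-universal class.
- $N(n,\lambda)$ is the least $N$ for which the polytopes $\operatorname{conv}\{\pm v_1,\dots,\pm v_N\}$ form a $\lambda$-universal class. By polarity, one may use $N$ pairs of facets instead. Equivalently, it is the least $N$ such that every $n$-dimensional normed space embeds linearly in $\ell_\infty^N$ with distortion at most $\lambda$.
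- $M(n,\lambda)$ is the largest $m$ for which some $A\in\mathbb R^{m\times m}$ satisfies
$$\operatorname{rank}A\le n,\qquad A_{ii}=1,\qquad |A_{ij}|<1/\lambda\quad(i\ne j).\tag{1}$$
The matrix $A$ need not be symmetric.

**Prior Work.** For $n^2\le N\le e^n$, Barvinok [4] showed that polytopes with $N$ vertices achieve
$$\lambda=O\left(\sqrt{\frac n{\ln N}\,\ln\Big(2+\frac n{\ln N}\Big)}\right).\tag{2}$$
Litvak, Rudelson and Tomczak-Jaegermann [19] showed that projections of polytopes with $N$ facets need $\lambda=\Omega(\sqrt{n/\ln N})$. These two bounds leave open whether projections, or richer descriptions, can remove the extra logarithm in (2) at sizes where polytopes cannot.

**Results.**

**1.** Theorem 5 proves
$$M(n,\lambda)\le V(n,\lambda)\qquad\text{and}\qquad N(n,\lambda)\le C\,n\,M(n,\lambda)\ln\big(2M(n,\lambda)\big).$$
The same $\lambda$ appears in both inequalities. Corollary 6 applies this to linear lifts, semidefinite lifts and randomized sketches.

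**2.** Corollary 7 shows that every class of polynomial VC dimension needs $\lambda=\Omega(\sqrt n)$. For lifts of polynomial size, this removes the logarithm from the lower bound of [19].

**3.** Theorem 8 gives sharp constants near John's factor.

We do not evaluate $M(n,\lambda)$ in general. Whether (2) is tight at superpolynomial sizes therefore remains open. We prove that this question has the same answer for all these descriptions, and that it is equivalent to the tightness of Alon's rank bound [1].

### 1.3 Algorithms and General Methodology

A matrix as in (1) corresponds to $m$ points, none of which lies in $\lambda$ times the symmetric convex hull of the others. A universal class must distinguish all subsets of these points, so it shatters them.

To construct a polytope, we attach to each direction a point of $K$ that is extreme in that direction. We join two directions if the point attached to one of them is within a factor $\lambda$ of extreme in the other. An independent set in this graph is a matrix as in (1). The independence number is therefore small, so the graph is dense under every weighting of its vertices. The minimax theorem then gives a sampling distribution on $K$, and a small sample from it serves all directions.

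The last two steps follow the scheme of Alon and Kleitman [2]. Clarkson [12] used reweighting and sampling to approximate polytopes. The density estimate is the weighted Turán inequality of Motzkin and Straus [21], which we reprove.

## 2. PRELIMINARIES

### Basic Notation

We write $\operatorname{aconv}(S)$ for the convex hull of $S\cup(-S)\cup\{0\}$, and $h_K(x)=\max_{y\in K}\langle x,y\rangle$ for the support function. For compact convex sets, $K\subseteq L$ if and only if $h_K\le h_L$. The Euclidean norm is $|\cdot|$, and its unit ball is $B$. The letter $C$ denotes absolute constants, which may change from line to line.

The identity matrix shows that $M(n,\lambda)\ge n$.

### VC Dimension

A class *shatters* a finite set if every subset of it is cut out by a member of the class. The VC dimension is the largest size of a shattered set.

**Lemma 1** ([7, 13]). Unions of $k$ half-spaces in $\mathbb R^n$ have VC dimension at most $Cnk\ln(2k)$, and so do intersections. Centered ellipsoids have VC dimension at most $n(n+1)/2$.

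**Lemma 2** (Nets [7, 16]). Let $\mathcal R$ have VC dimension at most $d\ge1$, let $\pi$ be a finitely supported probability measure, and let $0<\theta\le1/2$. Some set of at most $C(d/\theta)\ln(1/\theta)$ points in the support of $\pi$ meets every $R\in\mathcal R$ with $\pi(R)\ge\theta$.

### Quadratic Descriptions

For $s\ge n$, a *quadratic description of size $s$* is a set of the form
$$\{z\in\mathbb R^n:\ \exists\,w\in\mathbb R^s\ \text{ with }\ p_1(z,w)\ge0,\dots,p_s(z,w)\ge0\},$$
where the $p_i$ are real polynomials of degree at most two.

A full-dimensional affine image of a polytope with $r$ facets has such a description of size $O(r)$. A full-dimensional affine image of an affine section of the cone of $r\times r$ positive semidefinite matrices has one of size $O(r^2)$, obtained by writing the matrix as $UU^{\mathsf T}$.

**Lemma 3.** Quadratic descriptions of size $s$ have VC dimension at most $s^C$.

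*Proof.* Treat the $t=O(s^3)$ coefficients as parameters. Membership of $z$ is an existential formula with $s$ polynomials of degree at most three in $O(s^3)$ variables. By quantifier elimination for one block of quantifiers [22], it is equivalent to a quantifier-free formula with $Q$ polynomial conditions of degree at most $D$, where $Q,D\le2^{s^C}$. A class defined by such a formula with $t$ parameters has VC dimension at most $2t\log_2(8eDQ)$ [15]. ∎

### Dual Set Sparsification

**Lemma 4** (Boutsidis, Drineas and Magdon-Ismail [8], extending [6]). Let $v_1,\dots,v_m\in\mathbb R^n$ satisfy $\sum_iv_iv_i^{\mathsf T}=I$, let $a_1,\dots,a_m$ be arbitrary vectors, and let $n<N\le m$. There are weights $s_i\ge0$, at most $N$ of them nonzero, such that
$$\sum_is_iv_iv_i^{\mathsf T}\succeq\big(1-\sqrt{n/N}\big)^2I\qquad\text{and}\qquad\sum_is_i|a_i|^2\le\sum_i|a_i|^2 .$$

## 3. BACKGROUND AND RELATED WORK

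### 3.1 Prior Work: Polytopes and Lifts

The table lists the earlier bounds on the worst-case factor for $n^2\le N\le e^n$.

| Description of size $N$ | Lower bound | Upper bound |
|---|---|---|
| Polytope | $c\sqrt{n/\ln N}$, for the Euclidean ball [3] | (2), from [4] |
| Projection of a polytope | $c\sqrt{n/\ln N}$ [19] | (2), from [4] |

Gluskin and Litvak [14] used [6] to obtain the factor $O(\sqrt n)$ with $O(n)$ vertices. Chkifa, Dolbeault, Krieg and Ullrich [11] recently derived discretization inequalities for the uniform norm by a related barrier method. The upper bound in Theorem 8(ii) is of this known type. We include its short proof in order to match the constant in our lower bound.

### 3.2 Prior Work: Sketches

Li, Wang and Woodruff [18] used nearly orthogonal vectors to prove lower bounds for sketches of norms; see also Woodruff and Yasuda [23]. Their argument shows that polynomially many bits force distortion $\Omega(\sqrt n)$. The inequality $M\le V$ and Corollary 7 adapt this encoding idea to VC dimension. Our main contribution is the converse: once nonsymmetric matrices are allowed, this is the only obstruction, at every distortion.

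### 3.3 Similar Studies

Alon [1] proved that an $m\times m$ matrix with unit diagonal and off-diagonal entries bounded by $\epsilon$, where $m^{-1/2}\le\epsilon<1/2$, has rank
$$\Omega\left(\frac{\ln m}{\epsilon^2\ln(1/\epsilon)}\right).$$
Random vectors give rank $O(\epsilon^{-2}\ln m)$.

A principle analogous to ours holds for constraint satisfaction. Brakensiek and Guruswami [9] showed that non-redundancy determines the size of sparsifiers up to logarithmic factors. We do not use their techniques.

## 4. OPTIMAL DESCRIPTIONS

### 4.1 Arbitrary Size

**Theorem 5** (Polytopes are optimal). Let $n\ge2$ and $\lambda>1$. The numbers $M=M(n,\lambda)$, $V=V(n,\lambda)$ and $N=N(n,\lambda)$ are finite, and
$$M\le V\le CnN\ln(2N),\qquad N\le CnM\ln(2M).$$
In particular, $N\le CnV\ln(2V)$.

For fixed $\lambda$, the proof also gives $\ln N=O_\lambda(n)$. The three quantities therefore agree up to factors polynomial in $n$, and they have the same exponential growth rate.

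A *$b$-bit sketch with factor $\lambda$* is a randomized encoding of bodies by $b$ bits, together with a decoder that may share its randomness. For each fixed $K$ and $z$, the decoder must accept with probability at least $2/3$ if $z\in K$, and reject with probability at least $2/3$ if $z\notin\lambda K$.

**Corollary 6** (Lifts and sketches).

(i) If quadratic descriptions of size $s$ are $\lambda$-universal, then $N(n,\lambda)\le s^C$. The same holds if they only achieve $K\subseteq L\subseteq\lambda K+t$, where the translation $t$ may depend on $K$.

(ii) If a $b$-bit sketch with factor $\lambda$ exists, then $N(n,\lambda)\le Cnb\ln(2b)$.

**Remark.** Consider a binary code of length $n$ whose relative distances all lie in $[(1-\epsilon)/2,(1+\epsilon)/2]$. The normalized Gram matrix of its $\pm1$ codewords satisfies (1) for every $\lambda<1/\epsilon$. Suppose that the extra logarithm in (2) could be removed at exponential sizes, by any of the descriptions above. Then such codes would have rate $O(\epsilon^2)$, improving the linear programming bound $O(\epsilon^2\ln(1/\epsilon))$ of [20].

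### 4.2 Polynomial Size

**Corollary 7.** Every $\lambda$-universal class of finite VC dimension $V$ satisfies
$$\lambda\ge\frac{\sqrt n\,\ln n}{8\ln V}.$$

By Lemma 3, linear and semidefinite lifts of size $n^k$ need $\lambda=\Omega(\sqrt n/k)$. For fixed $k\ge2$ this matches (2) up to a constant depending on $k$.

**Theorem 8** (Sharp constants). Let $n\ge4$ be a power of $4$.

(i) For every $1<\lambda<\sqrt n$,
$$V(n,\sqrt n)\le\frac{n(n+1)}2<\frac{n(n+2)}2\le V(n,\lambda).$$

(ii) For $N>n$, let $\lambda_N$ be the infimum of the factors $\lambda$ with $N(n,\lambda)\le N$. Then
$$\frac{\sqrt n}{1+2N/n^{3/2}}\le\lambda_N\le\frac{\sqrt n}{1-\sqrt{n/N}}.$$

### Proofs

We begin with two lemmas. The first gives the lower bounds, and the second constructs the polytopes.

**Lemma 9** (Encoding). Suppose that an $m\times m$ matrix satisfies (1). There are distinct points $y_1,\dots,y_m\in\mathbb R^n$ and bodies $K_I$, for $I\subseteq\{1,\dots,m\}$, such that
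$$y_i\in K_I\quad(i\in I),\qquad y_i\notin\lambda K_I\quad(i\notin I).$$

*Proof.* Factor $A_{ij}=\langle x_i,y_j\rangle$ with $x_i,y_j\in\mathbb R^n$. The $y_j$ are distinct because $A_{ii}\ne A_{ij}$ for $i\neq j$. Let $\epsilon<1/\lambda$ bound the absolute values of the off-diagonal entries. Choose $\rho>0$ with $\epsilon+\rho\max_i|x_i|<1/\lambda$, and put
$$K_I=\operatorname{aconv}\{y_j:j\in I\}+\rho B .$$
This body contains $y_i$ for $i\in I$. For $i\notin I$,
$$h_{\lambda K_I}(x_i)\le\lambda(\epsilon+\rho|x_i|)<1=\langle x_i,y_i\rangle,$$
so $y_i\notin\lambda K_I$. ∎

**Lemma 10** (Selection). Assume that $M=M(n,\lambda)$ is finite. Let $Y\subset\mathbb R^n$ be compact and span $\mathbb R^n$. Some $S\subseteq Y$ with $|S|\le CnM\ln(2M)$ satisfies
$$\operatorname{aconv}(Y)\subseteq\lambda\operatorname{aconv}(S).$$

*Proof.* Put $K=\operatorname{aconv}(Y)$ and $\Sigma=\{x:h_K(x)=1\}$. For each $x\in\Sigma$, fix $y(x)\in Y$ with $|\langle x,y(x)\rangle|=1$, and define
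$$R_x=\{y\in\mathbb R^n:|\langle x,y\rangle|\ge1/\lambda\}.$$
It suffices to find a small $S\subseteq Y$ that meets every $R_x$, because then $\lambda h_{\operatorname{aconv}(S)}\ge h_K$. In the first four steps, $X$ is a nonempty finite subset of $\Sigma$.

*Step 1: a graph with small independence number.* For $x,x'\in X$, write $x\to x'$ if $y(x')\in R_x$. Write $x\sim x'$ if $x\to x'$ or $x'\to x$. Both relations are reflexive.

Suppose that $x_1,\dots,x_m$ satisfy $x_i\not\sim x_j$ for all $i\ne j$. Consider the matrix with entries $\langle x_i,y(x_j)\rangle$, and change the signs of columns to make its diagonal positive. The result satisfies (1). Hence $m\le M$.

*Step 2: the graph is dense under every weighting.* Let $\nu$ be a probability measure on $X$, and put $\Gamma(x)=\{x':x'\sim x\}$. Start with $X_1=X$. While $X_t$ is nonempty, choose $x_t\in X_t$ minimizing $\nu(\Gamma(x_t)\cap X_t)$, and set
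$$E_t=\Gamma(x_t)\cap X_t,\qquad X_{t+1}=X_t\setminus E_t .$$
The sets $E_t$ partition $X$. The points $x_t$ are pairwise unrelated, so there are at most $M$ of them by Step 1. By the choice of $x_t$, every $x\in E_t$ has $\nu(\Gamma(x))\ge\nu(E_t)$.

For independent $x,x'$ with law $\nu$, the Cauchy–Schwarz inequality now gives
$$\Pr[x\sim x']=\sum_{x}\nu(x)\,\nu(\Gamma(x))\ge\sum_t\nu(E_t)^2\ge\frac1M .$$
The events $x\to x'$ and $x'\to x$ are equally likely, so $\Pr[x\to x']\ge1/(2M)$. Consequently some $x'\in X$ satisfies
$$\nu\{x:x\to x'\}\ge\frac1{2M}.\tag{3}$$

*Step 3: a sampling distribution.* Since (3) holds for every $\nu$, the minimax theorem for finite games gives a distribution on $x'\in X$ under which $\Pr[x\to x']\ge1/(2M)$ for each $x\in X$. Let $\pi$ be the law of $y(x')$. Then $\pi$ is finitely supported on $Y$, and
$$\pi(R_x)\ge\frac1{2M}\qquad\text{for all }x\in X .$$

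*Step 4: a small sample.* Each $R_x$ is a union of two half-spaces. By Lemma 1, these sets form a class of VC dimension at most $Cn$. Apply Lemma 2 with $\theta=1/(2M)$. It gives at most $N_0=\lceil CnM\ln(2M)\rceil$ points of $Y$ that meet $R_x$ for every $x\in X$. The number $N_0$ does not depend on $X$.

*Step 5: all directions.* For $x\in\Sigma$, let $F_x\subseteq Y^{N_0}$ consist of the tuples that have an entry in $R_x$. This is a closed subset of a compact space. By Step 4, any finitely many of the $F_x$ have a common point, so all of them do. The entries of a common tuple form the required set $S$. ∎

#### Proof of Theorem 5

We first check that $N$ is finite. Let $K$ be a body and put $\delta=1-1/\lambda$. By the usual volume bound, the unit sphere of the norm $h_K$ has a $\delta$-net of size at most $(3/\delta)^n$ in that norm. For each net point $x'$, choose $y\in K$ with $\langle x',y\rangle=1$. If $h_K(x-x')\le\delta$, then $\langle x,y\rangle\ge1/\lambda$. The symmetric convex hull $P$ of the chosen points therefore satisfies $K\subseteq\lambda P\subseteq\lambda K$. Hence $N\le(3/\delta)^n$.

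By polarity, intersections of $2N$ half-spaces form a $\lambda$-universal class. Lemma 1 gives $V\le CnN\ln(2N)$.

Next, let $\mathcal C$ be $\lambda$-universal and let an $m\times m$ matrix satisfy (1). For each body $K_I$ from Lemma 9, choose $L_I\in\mathcal C$ with $K_I\subseteq L_I\subseteq\lambda K_I$. Then $y_i\in L_I$ exactly when $i\in I$. So $\mathcal C$ shatters $m$ points, and $M\le V<\infty$.

Finally, apply Lemma 10 with $Y=K$. The polytope $L=\lambda\operatorname{aconv}(S)$ satisfies $K\subseteq L\subseteq\lambda K$. Hence $N\le CnM\ln(2M)$. ∎

#### Proof of Corollary 6

(i) The first assertion follows from Lemma 3 and Theorem 5, since $n\le s$.

For the second, suppose that $K\subseteq L\subseteq\lambda K+t$. If $z$ and $-z$ both lie in $L$, then $2z\in\lambda K-\lambda K=2\lambda K$. Therefore $K\subseteq L\cap(-L)\subseteq\lambda K$. The set $L\cap(-L)$ has a quadratic description of size $2s$, so the first assertion applies.

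(ii) Apply Lemma 9 with $m=M$, and sketch $K_I$ for a uniformly random $I$. Querying $y_i$ recovers the indicator of $i\in I$ with probability at least $2/3$.

Let $H$ be the binary entropy. By Fano's inequality, the sketch carries at least $1-H(1/3)>1/13$ bits of information about each indicator, conditionally on the shared randomness. The indicators are independent of one another and of that randomness. Hence $b\ge M/13$, and Theorem 5 gives the claim. ∎

#### Proof of Corollary 7

By Theorem 5, $V\ge M(n,\lambda)\ge n$. The claimed bound is below $1$ when $n<16$, so assume $n\ge16$. Choose a prime $q$ with $\sqrt n/2<q\le\sqrt n$, and put $k=\lfloor\ln V/\ln q\rfloor\ge 2$.

We use the standard Reed–Solomon design. For polynomials $f,g$ of degree at most $k$ over $\mathbb F_q$, define
$$A_{fg}=\frac1q\,\big|\{t\in\mathbb F_q:f(t)=g(t)\}\big| .$$
Up to the factor $1/q$, this is the Gram matrix of the indicator vectors of the graphs of these polynomials in $\mathbb F_q^2$. Its rank is thus at most $q^2\le n$. Its diagonal entries equal $1$, its other entries lie in $[0,k/q]$, and its order is $q^{k+1}>V$.

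If $\lambda<q/k$, this matrix satisfies (1), contradicting $M(n,\lambda)\le V$. Since $q>\sqrt n/2\ge n^{1/4}$, we conclude that
$$\lambda\ge\frac qk\ge\frac{q\ln q}{\ln V}\ge\frac{\sqrt n\,\ln n}{8\ln V}.\qquad∎$$

#### Proof of Theorem 8

When $n$ is a power of $4$, there are $n/2+1$ orthonormal bases of $\mathbb R^n$ such that vectors from different bases have inner product $\pm n^{-1/2}$ [10]. Let $y_1,\dots,y_m$ list all their vectors, so that $m=n(n+2)/2$.

(i) The Gram matrix of the $y_j$ satisfies (1) for every $\lambda<\sqrt n$. Theorem 5 gives $V(n,\lambda)\ge m$. Centered ellipsoids are $\sqrt n$-universal by John's theorem, and Lemma 1 bounds their VC dimension by $n(n+1)/2$.

(ii) *Lower bound.* Let $K=\operatorname{aconv}\{y_1,\dots,y_m\}$, and suppose that $P=\operatorname{aconv}\{v_1,\dots,v_N\}$ satisfies $P\subseteq K\subseteq\lambda P$. Write $v_a=\sum_jW_{aj}y_j$ with $\sum_j|W_{aj}|\le1$.

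The entries of $W$ have total absolute value at most $N$. Hence some index $i$ has $|W_{ai}|\le N/m$ for all $a$. For this index,
$$|\langle y_i,v_a\rangle|\le\frac Nm+\frac1{\sqrt n}\qquad\text{for all }a .$$
Since $1\le h_K(y_i)\le\lambda h_P(y_i)$, we obtain
$$\lambda\ge\frac1{n^{-1/2}+N/m}\ge\frac{\sqrt n}{1+2N/n^{3/2}}.$$

*Upper bound.* After a linear change of variables, $B$ is the ellipsoid of least volume containing a given body $K$. John's theorem gives finitely many unit vectors $u_i\in K$ and weights $c_i>0$ with
$$\sum_ic_iu_iu_i^{\mathsf T}=I,\qquad\sum_ic_i=n .$$
If there are at most $N$ of these vectors, put $s_i=1$ for all $i$. Otherwise, take the weights $s_i$ from Lemma 4 with $v_i=a_i=\sqrt{c_i}\,u_i$.

In both cases, $P=\operatorname{aconv}\{u_i:s_i>0\}$ lies in $K$ and has at most $N$ pairs of vertices. For every $x$,
$$n\,h_P(x)^2\ge\sum_is_ic_i\langle x,u_i\rangle^2\ge\big(1-\sqrt{n/N}\big)^2|x|^2\ge\big(1-\sqrt{n/N}\big)^2h_K(x)^2 .$$
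Thus $K\subseteq\sqrt n\,\big(1-\sqrt{n/N}\big)^{-1}P$. ∎

## 5. FUTURE DIRECTIONS

**The value of $M(n,\lambda)$.** For large fixed $\lambda$, the exponential growth rate of $M(n,\lambda)$ lies between $c/\lambda^2$ and $C\ln\lambda/\lambda^2$. Theorem 5 allows the problem to be attacked from either side. A better sketch for norms would strengthen Alon's bound. A body that is much harder to approximate than the ball would yield a better approximate identity.

**Symmetric matrices.** Our examples are Gram matrices, while the matrices in Lemma 10 need not be symmetric. It would be interesting to know whether Gram matrices attain the same growth rate.

**The range of John's constant.** We do not know whether $\lambda_N=(1+o(1))\sqrt n$ persists up to $N=n^{2-\delta}$ for every fixed $\delta>0$.

## BIBLIOGRAPHY

[1] N. Alon. Perturbed identity matrices have high rank: proof and applications. *Combin. Probab. Comput.* 18, 2009.

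[2] N. Alon and D. Kleitman. Piercing convex sets and the Hadwiger–Debrunner $(p,q)$-problem. *Adv. Math.* 96, 1992.

[3] I. Bárány and Z. Füredi. Approximation of the sphere by polytopes having few vertices. *Proc. Amer. Math. Soc.* 102, 1988.

[4] A. Barvinok. Thrifty approximations of convex bodies by polytopes. *Int. Math. Res. Not.*, 2014.

[5] A. Barvinok and E. Veomett. The computational complexity of convex bodies. *Contemp. Math.* 453, 2008.

[6] J. Batson, D. Spielman, and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41, 2012.

[7] A. Blumer, A. Ehrenfeucht, D. Haussler, and M. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *J. ACM* 36, 1989.

[8] C. Boutsidis, P. Drineas, and M. Magdon-Ismail. Near-optimal column-based matrix reconstruction. arXiv:1103.0995, 2011. See also C. Boutsidis, *Topics in Matrix Sampling Algorithms*, Ph.D. thesis, Rensselaer Polytechnic Institute, 2011.

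[9] J. Brakensiek and V. Guruswami. Redundancy is all you need. *STOC*, 2025.

[10] A. R. Calderbank, P. J. Cameron, W. M. Kantor, and J. J. Seidel. $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets. *Proc. London Math. Soc.* 75, 1997.

[11] A. Chkifa, M. Dolbeault, D. Krieg, and M. Ullrich. Constructive discretization and approximation in reproducing kernel Hilbert spaces. arXiv:2602.18719, 2026.

[12] K. Clarkson. Algorithms for polytope covering and approximation. *WADS*, 1993.

[13] R. M. Dudley. *Uniform Central Limit Theorems*. Cambridge University Press, 1999.

[14] E. Gluskin and A. Litvak. A remark on vertex index of the convex bodies. *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 2050, 2012.

[15] P. Goldberg and M. Jerrum. Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Machine Learning* 18, 1995.

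[16] D. Haussler and E. Welzl. $\epsilon$-nets and simplex range queries. *Discrete Comput. Geom.* 2, 1987.

[17] F. John. Extremum problems with inequalities as subsidiary conditions. *Studies and Essays Presented to R. Courant*, 1948.

[18] Y. Li, R. Wang, and D. Woodruff. Tight bounds for the subspace sketch problem with applications. *SIAM J. Comput.* 50, 2021.

[19] A. Litvak, M. Rudelson, and N. Tomczak-Jaegermann. On approximation by projections of polytopes with few facets. *Israel J. Math.* 203, 2014.

[20] R. McEliece, E. Rodemich, H. Rumsey, and L. Welch. New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities. *IEEE Trans. Inform. Theory* 23, 1977.

[21] T. Motzkin and E. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.* 17, 1965.

[22] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Parts I–III. *J. Symbolic Comput.* 13, 1992.

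[23] D. Woodruff and T. Yasuda. High-dimensional geometric streaming in polynomial space. *FOCS*, 2022.
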